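# Random mobility, memory and aging from a single snapshot of a sheared population

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population of tracers can spread anomalously because its steps are correlated, with Hurst exponent $H$, or because its diffusivity changes in time, with exponent $\alpha$. In a medium at rest, the spatial distribution depends on these exponents only through $2H+\alpha-1$. We show that a simple shear flow removes this ambiguity, even when every tracer has its own mobility and its own two exponents. One three-dimensional snapshot determines the joint distribution of the three quantities through an explicit inverse Laplace transform. No parametric form, independence, finite moments or self-similarity of the population is assumed. The result is sharp: in any linear flow, finitely many $d$-dimensional snapshots cannot determine an arbitrary distribution of more than $d$ parameters. With $N$ tracers and bounded parameters, the optimal worst-case Wasserstein error is of order $1/\ln N$, the same as when only the mobility is unknown. Exponents shared by all tracers follow from three sample quartiles, with error of order $N^{-1/2}$.

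## I. Introduction

Non-Gaussian spreading is often explained by heterogeneity. Each tracer performs a Gaussian motion with its own parameters, and the observed probability density function (PDF) is a superstatistical mixture [1,2]. The inverse problem is to recover the distribution of those parameters from the PDF.

For Brownian tracers, a Laplace inversion gives the distribution of diffusivities [2,3]. Dos Santos, Colombo and Anteneodo [4] extended this connection to fractional Brownian walkers with diffusivity $D=\mu t^{\alpha-1}/4$ and random mobility $\mu$. In Fourier space, their mixture reads

$$
\hat p(\mathbf k,t)=\Big\langle e^{-\mu t^{\gamma}\mathbf k^2/4}\Big\rangle ,\qquad \gamma=2H+\alpha-1 . \tag{1}
$$

They obtained the distribution of $D$ for self-similar PDFs, taking $H$ and $\alpha$ to be common to all walkers. They pointed out that the two exponents cannot be separated in this way, and left heterogeneous exponents for future work.

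Heterogeneous exponents have received much attention [5–7], as has the combination of scaled diffusion with fractional noise [8]. Scaled and fractional motion can be distinguished from trajectories [9]. Trajectories also allow the joint distribution of diffusivity and anomalous exponent to be fitted [10]. At the population level, recent reconstruction work concerns a single random scale parameter [11]. The obstacle is visible in Eq. (1): even if the PDF is known at all times, it depends only on the distribution of $(\mu,\gamma)$.

Our aim is to recover the whole distribution of $(\mu,H,\alpha)$ without following any tracer. By Eq. (1), this cannot be done from the PDF of a freely spreading cloud. External fields can help, since scaled and fractional motion are known to respond differently to confinement [12]. We use a simple shear flow, which is well understood for Brownian tracers [13,14]. Shear writes the time integral of one coordinate into another, so the final position retains information about the path. We show that this information suffices for an exact inversion. To our knowledge, no such result was available, even for $H$ and $\alpha$ alone.

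Section II derives the inversion and applies it to Laplace and power-law diffusion. Section III determines how many dimensions, snapshots and tracers are needed. Section IV contains final remarks, and the longer proofs are in the appendices.

## II. From the walkers to the sheared cloud and back

Each tracer carries fixed parameters $\theta=(\mu,H,\alpha)$, drawn from an arbitrary probability distribution $\Pi$ on

$$
\Theta=\{\mu>0,\quad 0<H<1,\quad \gamma=2H+\alpha-1>0\}.
$$

Given $\theta$, its free displacement has three independent components $Y_1,Y_2,Y_3$ of the form

$$
Y(t)=\mathcal N\int_0^t u^{(\alpha-1)/2}\,dB_H(u),\qquad \langle Y^2(t)\rangle_\theta=A\equiv\frac{\mu t^\gamma}{2}. \tag{2}
$$

Here $B_H$ is fractional Brownian motion, $\langle\cdot\rangle_\theta$ is the average at fixed $\theta$, and the second equality fixes $\mathcal N$. This is the Langevin dynamics of Ref. [4], normalized to give Eq. (1).

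The tracers start at the origin and are advected by the flow $\kappa y\,\mathbf e_x$, with known rate $\kappa\ne0$. Their positions $\mathbf r=(x,y,z)$ are

$$
x=Y_1(t)+\kappa\int_0^tY_2(u)\,du,\qquad y=Y_2(t),\qquad z=Y_3(t). \tag{3}
$$

By a *snapshot* we mean the one-time PDF $p(\mathbf r,t)$.

We first go from the walkers to the population. Write $Z(t)=\int_0^tY(u)\,du$. Appendix A shows that, throughout $\Theta$,

$$
b\equiv\frac{\langle YZ\rangle_\theta}{At}=\frac{2H}{\gamma+2H},\qquad
c\equiv\frac{\langle Z^2\rangle_\theta}{At^2}=\frac{2b}{\gamma+2}. \tag{4}
$$

Brownian motion has the classical values $b=1/2$ and $c=1/3$. In terms of the strain $S=\kappa t$, the position at fixed $\theta$ is a centered Gaussian vector with covariance

$$
\Sigma(\theta)=A\begin{pmatrix}1+S^2c&Sb&0\\ Sb&1&0\\0&0&1\end{pmatrix}. \tag{5}
$$

The Fourier transform of the snapshot is therefore

$$
\hat p(\mathbf k,t)=\int_\Theta e^{-\frac12\mathbf k^{\sf T}\Sigma(\theta)\mathbf k}\,\Pi(d\theta). \tag{6}
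$$

To go back, introduce the variances of $x$, $y$ and $x+y$ at fixed $\theta$:

$$
v_1=A(1+S^2c),\qquad v_2=A,\qquad v_3=v_1+v_2+2ASb . \tag{7}
$$

These three positive numbers determine the walker. They give

$$
b=\frac{v_3-v_1-v_2}{2Sv_2},\qquad c=\frac{v_1-v_2}{S^2v_2}, \tag{8}
$$

and then Eqs. (2) and (4) give

$$
\gamma=\frac{2b}{c}-2,\qquad H=\frac{\gamma b}{2(1-b)},\qquad \alpha=\gamma+1-2H,\qquad \mu=\frac{2v_2}{t^{\gamma}}. \tag{9}
$$

Since $0<c<b<1$, no denominator vanishes. Thus $\theta\mapsto\mathbf v$ is one-to-one and has a smooth inverse.

It remains to extract the distribution of $\mathbf v$ from the mixture. Because $\Sigma_{zz}=\Sigma_{yy}$, the exponent in Eq. (6) can be written as

$$
\mathbf k^{\sf T}\Sigma\mathbf k=v_1(k_x^2-k_xk_y)+v_2(k_y^2+k_z^2-k_xk_y)+v_3\,k_xk_y . \tag{10}
$$

The component $k_z$ lets us choose the three coefficients independently. For any $s_1,s_2,s_3>0$, take the real wave vector

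$$
\mathbf k(\mathbf s)=\sqrt2\left(\sqrt{s_1+s_3},\ \frac{s_3}{\sqrt{s_1+s_3}},\ \sqrt{s_2+\frac{s_1s_3}{s_1+s_3}}\right). \tag{11}
$$

Then $k_x^2=2(s_1+s_3)$, $k_xk_y=2s_3$ and $k_y^2+k_z^2=2(s_2+s_3)$. Hence $\mathbf k^{\sf T}\Sigma\mathbf k=2\,\mathbf s\cdot\mathbf v$, and

$$
\hat p\big(\mathbf k(\mathbf s),t\big)=\int_\Theta e^{-\mathbf s\cdot\mathbf v(\theta)}\,\Pi(d\theta). \tag{12}
$$

This is the Laplace transform of the distribution of $\mathbf v$, known on the whole positive octant. A probability distribution on $(0,\infty)^3$ is determined by its Laplace transform, and Eqs. (8) and (9) convert it into $\Pi$. We have proved our main result.

**Result 1.** *For any $\kappa\neq0$ and any single time $t>0$, the snapshot $p(\mathbf r,t)$ determines $\Pi$ among all probability distributions on $\Theta$.*

When $\Pi$ has a density, the procedure reduces to one formula:

$$
\boxed{\;\Pi(\mu,H,\alpha)=\frac{2|S|^3\mu^2t^{3\gamma}H\gamma}{(\gamma+2H)^3(\gamma+2)^2}\;
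\mathcal L^{-1}_{\mathbf s\to\mathbf v}\Big\{\hat p\big(\mathbf k(\mathbf s),t\big)\Big\}\Big|_{\mathbf v=\mathbf v(\mu,H,\alpha)}\;} \tag{13}
$$

The prefactor is the Jacobian of $\theta\mapsto\mathbf v$. It is the product of

$$
\left|\frac{\partial\mathbf v}{\partial(A,b,c)}\right|=2A^2|S|^3,\qquad
\frac{\partial A}{\partial\mu}=\frac{t^\gamma}{2},\qquad
\left|\frac{\partial(b,c)}{\partial(H,\alpha)}\right|=\frac{8H\gamma}{(\gamma+2H)^3(\gamma+2)^2}.
$$

In particular, one snapshot fixes the distribution of $D=\mu t^{\alpha-1}/4$ at all times. The inversion of Ref. [4] gives this distribution only for common exponents, and only once $\alpha$ has been supplied.

### A. Laplace diffusion

Let all walkers share $\gamma$, and let $\mu$ be exponential with mean $4D_0$. Let $H$ be independent of $\mu$ and arbitrarily distributed, with $\alpha=\gamma+1-2H$. At rest, each coordinate has the PDF

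$$
p(x,t)=\frac{1}{\sqrt{4D_0t^\gamma}}\exp\Big(-\frac{|x|}{\sqrt{D_0t^\gamma}}\Big)
$$

at all times, whatever the distribution of $H$.

Under shear, let $\rho$ be the distribution of $b=2H/(\gamma+2H)$. Equation (6) gives

$$
\hat p(\mathbf k,t)=\int_0^1\frac{\rho(db)}{1+D_0t^\gamma\,[\mathbf k^2+b\,\ell(\mathbf k)]},\qquad
\ell(\mathbf k)=2Sk_xk_y+\frac{2S^2k_x^2}{\gamma+2}. \tag{14}
$$

Up to a known factor, this is the Stieltjes transform $\int\rho(db)/(\zeta+b)$ at $\zeta=(1+D_0t^\gamma\mathbf k^2)/(D_0t^\gamma\ell)$. Populations that produce the same Laplace diffusion at rest now produce different snapshots.

### B. Power-law diffusion and common exponents

Now let $H$ and $\alpha$ be common to all walkers, as in Ref. [4]. Take a mobility PDF proportional to $\mu^{1/2-\nu}e^{-\beta/\mu}$, with $\nu>3/2$. Integrating the Gaussian over $\mu$ gives

$$
p(\mathbf r,t)\propto\left[1+\frac{(x-Sby)^2/w^2+y^2+z^2}{\beta t^\gamma}\right]^{-\nu},\qquad w^2=1+S^2(c-b^2). \tag{15}
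$$

The tail reflects the mobilities, while the tilt $Sb$ and the width $w\geq1$ reflect the exponents.

This separation holds for every distribution of $\mu$. By Eq. (5), we can write $y=\sqrt A\,\xi'$ and $x=Sby+w\sqrt A\,\xi$, with independent standard Gaussian variables $\xi,\xi'$. The mobility cancels in the ratio

$$
\frac xy=Sb+w\,\frac{\xi}{\xi'} . \tag{16}
$$

Thus $x/y$ has a Cauchy distribution, with quartiles $Q_1=Sb-w$, $Q_2=Sb$ and $Q_3=Sb+w$. It follows that

$$
b=\frac{Q_2}{S},\qquad c=\frac{Q_2^2+(Q_3-Q_1)^2/4-1}{S^2}, \tag{17}
$$

and Eq. (9) gives $H$ and $\alpha$. Only the $(x,y)$ plane is needed here.

For $N$ independent tracers, the central limit theorem for quantiles applies. The sample median and the sample half interquartile range are asymptotically Gaussian, each with variance $\pi^2w^2/(4N)$. Since Eqs. (9) and (17) are smooth, the errors in $H$ and $\alpha$ are of order $N^{-1/2}$. Their distribution does not depend on the mobilities, even when the mean square displacement is infinite.

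Ref. [4] illustrates the ambiguity with $(H,\alpha)=(0.75,1)$ and $(0.5,1.5)$. At strain $S=2$, these two cases have medians $Q_2=1$ and $Q_2=0.8$. For the $2\times10^4$ tracers used there, the asymptotic standard error of the median is below $0.013$ in both cases.

## III. Data needed for the reconstruction

Result 1 uses three coordinates and an exactly known PDF. We now examine both requirements.

### A. Number of dimensions

Consider any linear flow $G(t)\mathbf r$, with $G(t)$ a bounded matrix. This includes steady or oscillatory shear, extension and harmonic traps. Call the distribution of any $d$ linear combinations of the coordinates, at one time, a $d$-dimensional snapshot. It has the form of Eq. (6), with a $d\times d$ covariance that is smooth in $\theta$ (Appendix A). Appendix B proves the following statement for all such mixtures.

**Result 2.** *Let $\theta$ range over an open subset of $\mathbb R^q$. Consider finitely many mixtures of the form (6), with smooth $d\times d$ covariances $\Sigma_1(\theta),\dots,\Sigma_M(\theta)$ and a common $\Pi$. Suppose that $q>d$, and that $\Pi$ has a density bounded away from zero on some open set. Then a different probability distribution gives exactly the same $M$ mixtures.*

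Taking $q=3$, no finite collection of one- or two-dimensional snapshots can replace the snapshot in Result 1. This remains true if each is taken at a different time, in a different linear flow and from a different direction. Taking $d=3$, no fourth freely distributed parameter can be added to Result 1.

### B. Planar observations at many times

An infinite sequence of snapshots does compensate for the missing coordinate (Appendix C).

**Result 3.** *At a fixed shear rate $\kappa\ne0$, the planar PDFs $p(x,y,t)$, $t>0$, determine $\Pi$. Among populations with bounded $\gamma$, any infinite set of times in an interval $[t_1,t_2]\subset(0,\infty)$ suffices.*

By Result 2, the word "infinite" cannot be dropped.

### C. Finite populations

Suppose that we record the three-dimensional positions of $N$ independent tracers at one time. We measure the error of an estimate $\widehat\Pi$ by the Wasserstein distance

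$$
W_1(\widehat\Pi,\Pi)=\sup_f\int f\,d(\widehat\Pi-\Pi),
$$

where $f$ ranges over functions of $\theta$ with Lipschitz constant at most one.

**Result 4.** *Fix $t>0$, $\kappa\ne0$ and a compact box $\Theta_0\subset\Theta$ with nonempty interior. There are constants $C_1,C_2>0$ such that, for all large $N$,*

$$
\frac{C_1}{\ln N}\le\inf_{\widehat\Pi}\ \sup_{\Pi\text{ on }\Theta_0}\big\langle W_1(\widehat\Pi,\Pi)\big\rangle\le\frac{C_2}{\ln N}, \tag{18}
$$

*where the infimum is over all estimators. The lower bound remains valid when any two of the three parameters are known constants. It also holds in a medium at rest with $H$ and $\alpha$ known.*

Appendix D gives the proof and an estimator attaining the upper bound. The rate is slow, as is familiar for mixtures of Gaussian variances [15]. However, the one-parameter inversion of Ref. [4] is subject to the same limit. Recovering two heterogeneous exponents as well changes only the constant.

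## IV. Discussion and final remarks

At rest, the spatial distribution blends memory and aging into one exponent. Under shear, a single snapshot determines both exponents, the mobility and all their statistical dependences. Two facts are responsible. The covariance of a sheared walker contains three independent numbers, which fix its parameters through Eq. (9). The direction untouched by the flow then supplies the third Laplace variable. A related idea appears in diffusion NMR, where varying the gradient protocol gives multidimensional Laplace transforms of diffusivity distributions [16]. Here all the variables come from one PDF.

The argument extends to other self-similar Gaussian walkers. The relation $c=2b/(\gamma+2)$ follows from self-similarity alone. Result 1 therefore holds for any specified family in which $b>0$ and $b$ determines $H$ at fixed $\gamma$. An example is the Riemann–Liouville definition, in which the diffusivity modulates the underlying white noise (see Ref. [17] for a comparison of definitions). For that model, Appendix A gives $b=4H/[(2H+1)(\gamma+1)]$, which increases with $H$. A known, independent Gaussian spread of the initial or measured positions also preserves uniqueness, since it multiplies $\hat p$ by a known nonzero factor.

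The physical assumption behind Eq. (3) is that the flow advects independent tracers without changing the statistics of their noise. This must be checked in media whose structure responds to shear. Any nonzero strain gives uniqueness, but Eq. (8) shows that weak strains amplify errors. Our results are analytical and have not been tested on data.

It remains open whether an analogous inversion holds for diffusivities that vary exponentially in time. It is also open whether a one-dimensional trap, observed at all times, can replace the shear in Result 3.

## Appendix A: Microscopic dynamics

For $a>-H$, define the integral in Eq. (2) by parts:

$$
\int_0^tu^a\,dB_H(u)=t^aB_H(t)-a\int_0^tu^{a-1}B_H(u)\,du. \tag{A1}
$$

The last integral converges absolutely, almost surely and in mean square, because $\langle B_H^2(u)\rangle=u^{2H}$. The resulting process is self-similar with index $a+H$. Let $I_a$ denote its value at $t=1$. We claim that

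$$
\langle I_aI_{a'}\rangle=\frac{g(a)+g(a')}{a+a'+2H},\qquad g(a)=\frac{H\,\Gamma(2H)\,\Gamma(a+1)}{\Gamma(a+2H)}. \tag{A2}
$$

The case $a=a'$ corresponds to the mean square displacement studied in Ref. [8].

For $H>1/2$ and $a,a'>0$, the left side is

$$
H(2H-1)\int_0^1\!\!\int_0^1u^a\,u'^{\,a'}\,|u-u'|^{2H-2}\,du\,du'.
$$

Splitting the square along its diagonal gives two beta integrals, and hence Eq. (A2).

The other values follow by analytic continuation. Let $R(u,u')=\frac12(u^{2H}+u'^{\,2H}-|u-u'|^{2H})$, and allow $H$ to be complex with $h=\operatorname{Re}H\in(0,1)$. For $\tau=u/u'\le1$,

$$
2|R(u,u')|=u'^{\,2h}\,\big|\tau^{2H}+1-(1-\tau)^{2H}\big|\le u'^{\,2h}(\tau^{2h}+C\tau)\le C'(uu')^h, \tag{A3}
$$

locally uniformly in $H$. By Eq. (A1), $\langle I_aI_{a'}\rangle$ is a sum of integrals of $R$ against powers. Equation (A3) makes these holomorphic on the convex domain $0<h<1$, $\operatorname{Re}a>-h$, $\operatorname{Re}a'>-h$. The right side of Eq. (A2) is holomorphic there too, so the identity holds on the whole domain.

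Now set $a=(\alpha-1)/2$, so that $2a+2H=\gamma$. By Fubini's theorem, $Y(1)=\mathcal NI_a$ and $Z(1)=\mathcal N(I_a-I_{a+1})$. Using $g(a+1)=g(a)(a+1)/(a+2H)$, we find

$$
\langle I_a^2\rangle=\frac{2g(a)}{\gamma},\qquad \langle I_aI_{a+1}\rangle=\frac{g(a)}{a+2H}=\frac{2g(a)}{\gamma+2H}. \tag{A4}
$$

Therefore $\mathcal N^2=\mu\gamma/[4g(a)]$ and $b=1-\gamma/(\gamma+2H)$. By self-similarity, $b$ and $c$ do not depend on $t$. The identity $d\langle Z^2\rangle_\theta/dt=2\langle YZ\rangle_\theta$ then gives $(\gamma+2)c=2b$. This proves Eq. (4).

Equation (A3) also shows that $\langle Y(u)Y(u')\rangle_\theta$ is holomorphic near each $\theta\in\Theta$, and bounded there uniformly for $u,u'\le t$. In a linear flow with propagator $\Phi$,

$$
\mathbf r(t)=\mathbf Y(t)+\int_0^t\Phi(t,u)G(u)\mathbf Y(u)\,du .
$$

The covariance of $\mathbf r(t)$ is thus analytic in $\theta$.

Finally, the Riemann–Liouville walker is $Y(t)\propto\int_0^t(t-u)^{H-1/2}u^{(\alpha-1)/2}\,dB_{1/2}(u)$, with $\alpha,\gamma>0$. The Itô isometry gives, in terms of the beta function,

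$$
b=\frac{\mathrm B(\alpha,2H+1)}{(H+\frac12)\,\mathrm B(\alpha,2H)}=\frac{4H}{(2H+1)(\gamma+1)}.
$$

## Appendix B: Populations with identical snapshots

We construct a differential operator in $\theta$ that annihilates all the Gaussian kernels. Differential identities are a known obstacle to inference in Gaussian mixtures [18]. The dimension count below is of the kind used for holonomic functions [19].

Let $E_j=\exp[-\frac12\mathbf k^{\sf T}\Sigma_j(\theta)\mathbf k]$. For a multi-index $m$, we have $\partial_\theta^mE_j=P_{j,m}E_j$. Here $P_{j,m}$ is a polynomial in $\mathbf k$ of degree at most $2|m|$, with coefficients smooth in $\theta$. The operator

$$
L=\sum_{|m|\le n}\lambda_m(\theta)\,\partial_\theta^m
$$

annihilates every $E_j$, for all $\mathbf k$, provided that $\sum_m\lambda_mP_{j,m}=0$ for each $j$.

This is a homogeneous linear system with $\binom{n+q}{q}$ unknowns and at most $M\binom{2n+d}{d}$ equations. Since $q>d$, we can fix $n$ so that there are more unknowns than equations.

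Work in the open set where the density of $\Pi$ is bounded below. Choose a point where the rank of the system is maximal, and a nonzero minor of that order. On a neighborhood $U$ of the point, the minor stays nonzero and the rank stays constant. Cramer's rule then gives a smooth solution on $U$, with one of the free unknowns equal to one. Thus $L\neq0$ on $U$.

Let $L^*$ be the formal adjoint. There is a real $\varphi\in C_c^\infty(U)$ with $\psi=L^*\varphi\not\equiv0$, since otherwise $L$ would vanish on $U$. Integration by parts gives

$$
\int\psi\,E_j\,d\theta=\int\varphi\,LE_j\,d\theta=0\qquad\text{for all }j,\mathbf k. \tag{B1}
$$

At $\mathbf k=0$, this says that $\int\psi\,d\theta=0$. For small $\epsilon\ne0$, $\Pi+\epsilon\psi\,d\theta$ is therefore a probability distribution. It differs from $\Pi$ and has the same $M$ snapshots, which proves Result 2.

## Appendix C: Reconstruction from planar snapshots

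At fixed $\theta$, the variable $y+\epsilon x/S$ is centered Gaussian with variance

$$
A\,[1+2b\epsilon+(c+S^{-2})\epsilon^2].
$$

For real $u$ and a standard Gaussian $\xi$, $\langle|\xi|^{2iu}\rangle=2^{iu}\Gamma(\frac12+iu)/\sqrt\pi$, which never vanishes. The average of the bounded quantity $|y+\epsilon x/S|^{2iu}$ therefore gives

$$
\int\mu^{iu}\,t^{iu\gamma}\,\big[1+2b\epsilon+(c+S^{-2})\epsilon^2\big]^{iu}\,\Pi(d\theta). \tag{C1}
$$

Since $0<c<b<1$, the last factor has a power series in $\epsilon$ that converges uniformly on $\Theta$ for small $|\epsilon|$. The coefficient of $\epsilon^j$ is

$$
\sum_{0\le l\le j/2}\binom{iu}{j-l}\binom{j-l}{l}(2b)^{j-2l}\Big(\frac{2b}{\gamma+2}+S^{-2}\Big)^{l}. \tag{C2}
$$

The term $l=0$ is $\binom{iu}{j}(2b)^j$, and $\binom{iu}{j}\neq0$ for real $u\ne0$. All the other terms contain lower powers of $b$, multiplied by bounded functions of $\gamma$.

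Suppose that $\Pi$ and $\Pi'$ give the same planar snapshots, and fix $u\ne0$. Let $M_j$ be the marginal in $\gamma$ of the finite complex measure $\mu^{iu}b^j(\Pi-\Pi')$. We show by induction that every $M_j$ vanishes.

If $M_{j'}=0$ for all $j'<j$, only the term $l=0$ contributes. Thus

$$
\int e^{iu\gamma\ln t}\,M_j(d\gamma)=0 \tag{C3}
$$

at every observed time. If all $t>0$ are observed, uniqueness of the Fourier transform gives $M_j=0$. If $\gamma$ is bounded, the left side is an entire function of $\ln t$. It then vanishes identically as soon as its zeros accumulate, and again $M_j=0$. For $j=0$, this is the usual identification argument of random-coefficient regression [20], applied to $\ln\mu+\gamma\ln t$.

Summing the exponential series in the bounded variable $b$, we obtain

$$
\int e^{i(u\ln\mu+u'\gamma+u''b)}\,d(\Pi-\Pi')=0
$$

for all real $u',u''$ and $u\ne0$. The case $u=0$ follows by continuity. Hence $(\ln\mu,\gamma,b)$ has the same distribution in both populations. This triple determines $\theta$, which proves Result 3.

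## Appendix D: Optimal error for a finite population

We follow the moment-matching strategy used in Refs. [21,22]. The step specific to our problem is the construction of unbiased moment estimators from Eq. (11). Below, $C$ denotes constants independent of $N$, $n$ and $\Pi$.

**Upper bound.** At fixed $\theta$, $\mathbf k(\mathbf s)\cdot\mathbf r$ is centered Gaussian with variance $2\,\mathbf s\cdot\mathbf v$. Hence

$$
\big\langle(\mathbf k(\mathbf s)\cdot\mathbf r)^{2l}\big\rangle_\theta=\frac{(2l)!}{l!}\,(\mathbf s\cdot\mathbf v)^l . \tag{D1}
$$

The root mean square of the same variable is at most $2^l$ times this value, because $(4l-1)!!\le4^l[(2l-1)!!]^2$.

For a multi-index $m$ with $|m|=l\geq1$, and with $\mathbf 1=(1,1,1)$, define

$$
T_m(\mathbf r)=\frac1{(2l)!}\sum_{0\le j\le m}(-1)^{l-|j|}\binom mj\big(\mathbf k(\mathbf 1+j)\cdot\mathbf r\big)^{2l}. \tag{D2}
$$

The finite difference of order $m$ of the polynomial $(\mathbf s\cdot\mathbf v)^l$ equals $l!\,\mathbf v^m$. Therefore $\langle T_m\rangle_\theta=\mathbf v^m$.

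Let $V$ bound $v_1,v_2,v_3$ on $\Theta_0$. The binomial coefficients in Eq. (D2) sum to $2^l$, and $(\mathbf 1+j)\cdot\mathbf v\le(l+3)V$. Thus

$$
\langle T_m^2\rangle^{1/2}\le\frac{4^l(l+3)^lV^l}{l!}\le e^3(4eV)^l. \tag{D3}
$$

Let $\overline T_m$ be the sample average. Choose $\widehat\Pi$, among the probability distributions on $\Theta_0$, to minimize

$$
\max_{1\le|m|\le n}V^{-|m|}\,\Big|\int\mathbf v^m\,d\widehat\Pi-\overline T_m\Big| .
$$

A minimizer exists by compactness. Since $\Pi$ is itself a candidate, the triangle inequality and Eq. (D3) give

$$
\Big\langle\max_{|m|\le n}\Big|\int(\mathbf v/V)^m\,d(\widehat\Pi-\Pi)\Big|\Big\rangle\le \frac{2e^3(n+1)^3(4e)^n}{\sqrt N}. \tag{D4}
$$

Let $f$ be a function on $[0,1]^3$ with Lipschitz constant at most one and $f(0)=0$. By Jackson's theorem, for $n\ge3$ it lies within $C/n$ of a polynomial of degree at most $n/3$ in each variable. That polynomial is bounded by $C$ on the cube.

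By Bernstein's growth inequality, a polynomial of degree $l$ bounded by one on $[0,1]$ is bounded by $(3+\sqrt8)^l\le6^l$ on the complex unit disk. Applying this in each variable, and then Cauchy's estimate, bounds every coefficient of our polynomial by $C6^n$.

The inverse map in Eqs. (8) and (9) is Lipschitz on the compact set $\mathbf v(\Theta_0)$. Combining these facts with Eq. (D4),

$$
\big\langle W_1(\widehat\Pi,\Pi)\big\rangle\le\frac Cn+\frac{C(n+1)^6(24e)^n}{\sqrt N}. \tag{D5}
$$

Take $n=\lfloor(\ln N)/10\rfloor$. Then $(24e)^n\le N^{0.42}$, and the upper bound in Eq. (18) follows.

**Lower bound.** Start from an interior point of $\Theta_0$ and shift any one parameter by $u$. Let $\mathcal G_u(\mathbf r)$ be the corresponding Gaussian PDF. Its covariance is analytic in $u$ and positive definite at $u=0$. So there are $\epsilon,\eta>0$ such that $\mathcal G_u$ is holomorphic for complex $|u|\le2\epsilon$, with $|\mathcal G_u|\le Ce^{-\eta\mathbf r^2}$. We take $\epsilon$ small enough that real shifts in $[0,\epsilon]$ stay in $\Theta_0$. Cauchy's estimate gives

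$$
|\partial_u^n\mathcal G_u|\le C\,n!\,\epsilon^{-n}e^{-\eta\mathbf r^2},\qquad 0\le u\le\epsilon .
$$

Place the weights $2^{1-n}\binom nj$ at the points $u=j\epsilon/n$, for $0\le j\le n$. The even $j$ define a probability distribution $\Pi_+$, and the odd $j$ define another, $\Pi_-$. Their supports are a distance $\epsilon/n$ apart, so $W_1(\Pi_+,\Pi_-)\ge\epsilon/n$.

Up to sign, the difference of their snapshots is $2^{1-n}$ times an $n$th finite difference of $\mathcal G_u$ with step $\epsilon/n$. Hence

$$
\int|p_+-p_-|\,d\mathbf r\le C\,2^{-n}\Big(\frac\epsilon n\Big)^n\,n!\,\epsilon^{-n}\le C\,2^{-n}. \tag{D6}
$$

For $N$ independent tracers, the total variation distance is at most $CN2^{-n}$. By the triangle inequality (Le Cam's two-point argument), every estimator satisfies

$$
\max_\pm\big\langle W_1(\widehat\Pi,\Pi_\pm)\big\rangle_{\Pi_\pm}\ge\frac{\epsilon}{2n}\big(1-CN2^{-n}\big). \tag{D7}
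$$

Taking $n=\lceil2\log_2N\rceil$ gives the lower bound in Eq. (18). Only one parameter was varied, and $\kappa\neq0$ was not used. This proves the remaining statements of Result 4.
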